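\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
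\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Average rank over Hilbert class fields]{Low-lying zeros and average rank of elliptic curves over Hilbert class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G40, 11M50; Secondary 11F72}

\begin{document}

\begin{abstract}
We consider the twists of a semistable elliptic curve over $\bQ$ by the class group characters of imaginary quadratic fields, ordered by discriminant.
Under the generalized Riemann hypothesis, we prove the Katz--Sarnak prediction for the one-level density of each root number, with Fourier support in $(-5/4,5/4)$.
This range is large enough to distinguish even from odd orthogonal symmetry.
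It follows that the analytic rank over the Hilbert class field, divided by the class number, is on average at most $32/25$ in the even case and $33/25$ in the odd case.
\end{abstract}

\maketitle

\section{Introduction}

Under the generalized Riemann hypothesis, the one-level density of a family of elliptic curves bounds its average analytic rank, and the bound improves with the admissible Fourier support $(-\sigma,\sigma)$.
Heath-Brown \cite{HB04} reached $\sigma=1$ for quadratic twists, which gives the bound $\frac32$.
Young \cite{You} reached $\sigma=\frac79$ for all elliptic curves over $\bQ$, and David--Devin--Fazzari--Waxman \cite{DDFW} reached $\sigma=\frac35$ for the curves $y^2=x^3-dx$.
(For quadratic twists, a proof that the average rank is $\frac12$ has recently been announced in \cite{OAI}; that statement concerns only the central zero.)
The value $\sigma=1$ is a threshold, since the two densities that Katz and Sarnak \cite{KS} predict for the two root numbers cannot be told apart below it.
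It has been passed for full families of modular forms, by Iwaniec--Luo--Sarnak \cite{ILS} and Chandee--Li--Milinovich \cite{CLM}.

Here we pass the threshold for the class group twists of one elliptic curve.
Let $E/\bQ$ be semistable of conductor $N$, with automorphic representation $\pi_E$ and normalized Hecke eigenvalues $\lambda(n)$.
For a fundamental discriminant $-D<-4$ prime to $N$, let $\chi_D$, $h_D$ and $H_D$ be the quadratic character, the class number and the Hilbert class field of $\bQ(\sqrt{-D})$.
Then
\begin{align*}
    L(s,E/H_D)=\prod_{\psi}L(s,E,\psi),
\end{align*}
where $\psi$ runs over the characters of the class group.
Each factor has central point $\frac12$, conductor $(ND)^2$ and root number $-\chi_D(N)$.
Let $\cF^{\pm}(X)$ be the set of such $D\le X$ with root number $\pm1$.
For an even Schwartz function $\phi$, put
\begin{align} \label{eqn: zero sum}
    Z(D;\phi):=\frac{1}{h_D}\sum_{\psi}\ \sum_{L(\frac12+i\gamma,E,\psi)=0}\phi\Bigl(\gamma\frac{\log X^2}{2\pi}\Bigr).
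\end{align}
By GRH we mean the Riemann hypothesis for $L(s,\pi_E\times\pi')$, for all unitary cuspidal automorphic representations $\pi'$ of $\GL_1$ and $\GL_2$ over $\bQ$.

\begin{theorem} \label{mainthm: density}
Assume GRH. If $\widehat\phi$ is supported in $(-\frac54,\frac54)$, then
\begin{align*}
    \lim_{X\to\infty}\frac{1}{\#\cF^\pm(X)}\sum_{D\in\cF^\pm(X)}Z(D;\phi)
    =\widehat\phi(0)+\frac{\phi(0)}{2}\mp\int_1^\infty\widehat\phi(u)\,du.
\end{align*}
\end{theorem}

The right-hand side is the density of $\mathrm{SO}(\mathrm{even})$ for $\cF^+$ and of $\mathrm{SO}(\mathrm{odd})$ for $\cF^-$.
Our second result is the application to ranks. We write $\bE^\pm_X$ for the average over $D\in\cF^\pm(X)$.

\begin{theorem} \label{mainthm: rank}
Assume GRH. Then the analytic rank satisfies
\begin{align*}
    \limsup_{X\to\infty}\bE^+_X\frac{r_{\mathrm{an}}(E/H_D)}{h_D}\le\frac{32}{25},\qquad
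    \limsup_{X\to\infty}\bE^-_X\frac{r_{\mathrm{an}}(E/H_D)}{h_D}\le\frac{33}{25}.
\end{align*}
On average, the proportion of $\psi$ with $L(\frac12,E,\psi)\ne0$ is at least $\frac9{25}-o(1)$ in $\cF^+(X)$, and the proportion with $L'(\frac12,E,\psi)\neq0$ is at least $\frac{21}{25}-o(1)$ in $\cF^-(X)$. Moreover,
\begin{align*}
    \liminf_{X\to\infty}\bE^-_X\frac{\operatorname{rank}E(H_D)}{h_D}\ge\frac{21}{25}.
\end{align*}
\end{theorem}

Support $(-1,1)$ would give the bound $\frac32$ and the proportions $\frac14$ and $\frac34$.
The conjecture with unrestricted support, which we do not reach, gives the averages $0$ and $1$.
We assume semistability in order to evaluate the local integrals at the bad primes.

For a single $D$, Michel--Venkatesh \cite{MV} and Templier \cite{Tem} obtained nonvanishing for a small power of $D$ many characters, and lower bounds of the same size for the rank of $E(H_D)$.
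These results are unconditional, while ours need GRH and an average over $D$; in return, ours have the order of magnitude of $h_D$.
The closest work on low-lying zeros is that of Fouvry--Iwaniec \cite{FI} on the functions $L(s,\psi)$.
They reduced their problem to primes $p$ with $4p=x^2+Dy^2$, and treated $p$ up to about $D^{4/3}$ on average over $D$.
We use the same reduction, but for our family the threshold is at $p=D^2$, and we go up to $D^{5/2}$.

\smallskip

Let us explain the method.
For $p\asymp P$ and $D\asymp X$, Poisson summation in $x$ produces Sali\'e sums to the moduli $c=y^2$, where $y\ll Y_0:=(P/X)^{1/2}$.
Expanding them in Dirichlet characters involves $Y_0^3$ characters, and GRH then suffices only for $P<X^2$.
However, on square moduli the Jacobi symbol in a Sali\'e sum is trivial, so the sum belongs equally well to the theory of forms of \emph{integral} weight.
We detect the condition that $c$ is a square by an exact identity involving quadratic characters of conductor $q\ll Y_0$.
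This is a form of the square sieve \cite{HB84}, and it comes from the functional equation of Zagier's $L$-series \cite{Zag}.
For each $q$, the sum over all $c$ is a Fourier coefficient of a Poincar\'e series of level about $q$, which we treat on the group as in \cite{CPS}.
Thus $Y_0^2$ automorphic forms replace the $Y_0^3$ characters, and GRH suffices for $P<X^{5/2}$.
Baluyot--Chandee--Li \cite{BCL} also apply GRH after passing to a smaller spectral family.

Among these automorphic forms is $\pi_E$ itself.
Its contribution is a product of local densities, and it accounts for the last term in Theorem \ref{mainthm: density}.

Section \ref{sec: setup} states the estimate that we need for primes, Theorem \ref{thm: primes}, and rewrites the sum in terms of square moduli.
We bound the error term in section \ref{sec: error} and evaluate the main term in section \ref{sec: main}.
The two theorems above are deduced in section \ref{sec: AR}.

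\section{Setup and square moduli} \label{sec: setup}

We assume GRH throughout.
Put $e(x)=e^{2\pi ix}$, and let $\widetilde W(s)=\int_0^\infty W(x)x^{s-1}dx$ be the Mellin transform.
The letters $p$ and $\ell$ denote primes, $v=v_\ell$ is the $\ell$-adic valuation, and $\bZ_\ell$ has measure $1$.
When a $2\times2$ matrix is under discussion, $a,b,c,d$ are its entries.
We put
\begin{align*}
    \bfn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
    \bfa(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
    \bfw=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{align*}
and inside $G:=\SL_2(\bR)$ we rescale $\bfa(y)$ to have determinant $1$.

\subsection{The explicit formula}

Let $r_D(n)$ be the number of $(x,y)\in\bZ^2$ with $y\ge1$ and $x^2+Dy^2=4n$, and put
\begin{align*}
    \Sigma(D;\phi):=\frac1{\log X}\sum_p\frac{\lambda(p)\log p}{\sqrt p}\,r_D(p)\,\widehat\phi\Bigl(\frac{\log p}{2\log X}\Bigr).
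\end{align*}
We extend \eqref{eqn: zero sum} to nonfundamental discriminants $-D$ prime to $N$, by letting $\psi$ run over the characters of the Picard group of the order of discriminant $-D$.
The primitive function $L(s,E,\psi)$ then has conductor $(ND_\psi)^2$ for some $D_\psi\mid D$.

\begin{lemma} \label{lem: explicit}
Let $\widehat\phi$ have compact support, and let $-D$ be a discriminant prime to $N$ with $X^{1/2}\le D\ll X$.
Then $Z(D;\phi)\ll1$ and $\Sigma(D;\phi)\ll1$. If $-D$ is fundamental, then
\begin{align*}
    Z(D;\phi)=\widehat\phi(0)\frac{\log D}{\log X}+\frac{\phi(0)}2-\Sigma(D;\phi)+o(1).
\end{align*}
\end{lemma}

\begin{proof}
We average the explicit formula \cite[Theorem 5.12]{IK} over $\psi$.
The primes dividing $ND$ and the powers $p^k$ with $k\ge3$ contribute $o(1)$.
For $p\nmid ND$, the number of principal ideals of norm $p$ is $r_D(p)$, so the primes give $-\Sigma(D;\phi)$.

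The average coefficient at $p^2$ is $(\lambda(p^2)-1)(1-\chi_D(p))+O(r_D(p^2))$.
Factoring $Dy^2=(2p-x)(2p+x)$ shows that $\sum_{p\le z}r_D(p^2)\ll z^{1+\varepsilon}D^{-1/2}$, so the $O$-term is negligible.
Since $E$ has no complex multiplication, $L(s,\chi_D)$, $L(s,\Ad\pi_E)$ and $L(s,\Ad\pi_E\otimes\chi_D)$ are entire.
They satisfy the Riemann hypothesis, being factors of $L(s,\pi_E\times\pi_E)$ or $L(s,\pi_E\times(\pi_E\otimes\chi_D))$.
Hence only the constant $-1$ in the coefficient survives, and it gives $\frac12\phi(0)+o(1)$.
This proves the formula for every $D$, with $\log D$ replaced by the average of $\log D_\psi$.

Now choose a Schwartz function $\phi_0\ge|\phi|$ with $\widehat{\phi_0}$ supported in $(-\frac18,\frac18)$.
Since $r_D(p)=0$ for $p<D/4$, we have $\Sigma(D;\phi_0)=0$.
So $|Z(D;\phi)|\le Z(D;\phi_0)\ll1$, and the formula then gives $\Sigma(D;\phi)\ll1$.
\end{proof}

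Because of these uniform bounds, it will be enough to impose finitely many local conditions on $D$.
Let $\cS$ be a finite set of primes containing those that divide $2N$.
For $\ell\in\cS$, let $\omega_\ell$ be the indicator function of a compact open subset of $\bZ_\ell$ that is stable under multiplication by squares of units.
For $\ell=2$, we require the subset to lie in $\{D\equiv0,3\bmod 4\}$.
For $\ell\mid N$, we require it to be $\{D:\chi_D(\ell)=\epsilon_\ell\}$ for a fixed sign $\epsilon_\ell$.
For $\ell\notin\cS$, let $\omega_\ell=\one_{\bZ_\ell}$. Put
\begin{align*}
    \omega:=\prod_\ell\omega_\ell,\qquad \overline\omega_\ell:=\int_{\bZ_\ell}\omega_\ell,\qquad
    \overline\omega:=\prod_\ell\overline\omega_\ell,\qquad w:=-\prod_{\ell\mid N}\epsilon_\ell.
\end{align*}
Thus $\omega$ vanishes on $\bQ\setminus\bZ$, and $w$ is the root number.
For $V,W\in C_c^\infty(0,\infty)$, define
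\begin{align*}
    R(n):=\sum_D\omega(D)W\Bigl(\frac DX\Bigr)r_D(n),\qquad
    \fS(P):=\sum_p\frac{\lambda(p)\log p}{\sqrt p}V\Bigl(\frac pP\Bigr)R(p).
\end{align*}

\begin{theorem} \label{thm: primes}
Let $1\le P\le X^3$ and $H:=\sqrt P/X$. Then
\begin{align*}
    \fS(P)=\one_{H\ge1}\,\frac w2\,\overline\omega\,\widetilde W(1)\widetilde V(0)X
    +O\Bigl(X\min(H,H^{-1})^{1/4}+X^{3/4+\varepsilon}(1+H)\Bigr).
\end{align*}
\end{theorem}

Implied constants may depend on $E,\omega,W,\varepsilon$, the support of $V$, and bounds for the derivatives of $V$.
The proof ends in section \ref{subsec: proof primes}.
We may assume $P\gg X$, since otherwise $\fS(P)=0$.

\subsection{Poisson summation}

Let $M$ be a period of $\omega$ whose set of prime divisors is $\cS$, and write $\omega(D)=\sum_{k\bmod M}\widehat\omega(k)e(kD/M)$ for $D\in\bZ$.
For $m\ge1$, the positive integers $c$ such that $cm/M$ is the square of an integer are the numbers $c_mk^2$ with $k\ge1$, for a unique $c_m$.
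Let $f_m$ be the product of the odd primes that divide $c_m$ to an odd power.
Then $f_m\mid c_m\mid Mf_m$, and if $m=m_1m_2^2$ with $m_1$ squarefree, then $c_m\asymp m_1$.

\begin{lemma} \label{lem: Gauss}
For $m\ge1$ and $h\in\bZ$, there is a function $\kappa=\kappa_{m,h}$ on $\SL_2(\bZ/16\bZ)$ with $|\kappa|\le\sqrt2$, $\kappa(\gamma\bfn(1))=\kappa(\gamma)$ and $\kappa(\bfn(1)\gamma)=e(-h^2/4)\kappa(\gamma)$, such that
\begin{align*}
    \frac1{\sqrt c}\sum_{x\bmod c}e\Bigl(\frac{hx-dx^2}{c}\Bigr)=\kappa(\gamma)\Bigl(\frac d{f_m}\Bigr)e\Bigl(\frac{ah^2}{4c}\Bigr)
\end{align*}
for every $\gamma\in\SL_2(\bZ)$ with $c$ of the form $c_mk^2$.
\end{lemma}

\begin{proof}
Let $\varepsilon_n$ be $1$ or $i$ according as $n\equiv1$ or $3\bmod4$.
Completing the square, the left-hand side divided by $e(ah^2/4c)$ equals
\begin{align*}
    \begin{cases}
    \varepsilon_c\bigl(\frac{-d}{c}\bigr)e(-ach^2/4) & \text{if $c$ is odd},\\
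    \one_{2\nmid h}\sqrt2\,\varepsilon_{c/2}\bigl(\frac{-2d}{c/2}\bigr)e(-ac/16) & \text{if $c\equiv2\bmod4$},\\
    \one_{2\mid h}(1+i)\varepsilon_{d'}^{-1}\bigl(\frac{c}{d'}\bigr) & \text{if $4\mid c$},
    \end{cases}
\end{align*}
where $d'>0$ and $d'\equiv-d\bmod 8c$.
By quadratic reciprocity, for $c=c_mk^2$ this is $(\frac d{f_m})$ times a function of $\gamma\bmod16$.
We extend that function by zero to the residue classes that do not occur.
The transformation rules follow, because multiplying by $\bfn(1)$ on either side does not change $c$.
\end{proof}

We define
\begin{align*}
    A_{m,h}(\gamma):=\one_{c_m\mid c}\,\widehat\omega(dm)\Bigl(\frac d{f_m}\Bigr)\kappa_{m,h}(\gamma),\qquad
    \Kl_{m,h}(n;c):=\sum_{\substack{d\bmod c\\(d,c)=1}}A_{m,h}(\gamma)\,e\Bigl(\frac{ah^2/4+4nd}{c}\Bigr),
\end{align*}
where $\gamma\in\SL_2(\bZ)$ is any matrix with bottom row $(c,d)$.
Since $M\mid c_mm$, the function $A_{m,h}$ obeys the same transformation rules as $\kappa_{m,h}$.
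So $\Kl_{m,h}(n;c)$ is well defined for \emph{all} positive multiples $c$ of $c_m$.
We also put
\begin{align*}
    I(z,x):=\int_\bR W\Bigl(\frac{1-\tau^2}{z}\Bigr)e\Bigl(-\frac{x\tau}{z}\Bigr)d\tau,\quad
    \cJ_h(u;B):=Bu^{-3/2}I\Bigl(\frac uB,\frac hB\Bigr),\quad
    B_m(t):=\frac{2M\sqrt t}{Xm}.
\end{align*}
For $z>0$, the integral $I(z,x)$ vanishes unless $z\ll1$, and integration by parts gives
\begin{align} \label{eqn: I bound}
    I(z,x)\ll z(1+|x|)^{-10}.
\end{align}

\begin{proposition} \label{prop: Poisson}
We have
\begin{align*}
    R(n)=\frac{X}{(4n)^{3/4}}\sum_{m\ge1}\ \sum_{c=c_mk^2}\ \sum_{h\in\bZ}\Kl_{m,h}(n;c)\,\cJ_h\Bigl(\frac{c}{2\sqrt n};B_m(n)\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
By definition, $R(n)=\sum_{y\ge1}\sum_{x\in\bZ}\omega\bigl(\frac{4n-x^2}{y^2}\bigr)W\bigl(\frac{4n-x^2}{Xy^2}\bigr)$.
For an integer $j$, reducing fractions to lowest terms gives
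\begin{align*}
    \omega\Bigl(\frac j{y^2}\Bigr)=\frac1{y^2}\sum_{k\bmod My^2}\widehat\omega(k)e\Bigl(\frac{kj}{My^2}\Bigr)
    =\frac1{y^2}\sum_{cm=My^2}\ \sum_{\substack{d\bmod c\\(d,c)=1}}\widehat\omega(dm)e\Bigl(\frac{dj}c\Bigr).
\end{align*}
For $\xi\in\bQ$, let $\Phi(\xi,y,n)$ be the mean value of $\omega\bigl(\frac{4n-x^2}{y^2}\bigr)e(\xi x)$ over $x\in\bZ$.
By Lemma \ref{lem: Gauss},
\begin{align} \label{eqn: Phi}
    \Phi(\xi,y,n)=\sum_{\substack{cm=My^2\\ c\xi\in\bZ}}\frac{\Kl_{m,c\xi}(n;c)}{y^2\sqrt c}.
\end{align}
Put $u=c/(2\sqrt n)$ and $B=B_m(n)$.
The Fourier transform of $x\mapsto W\bigl(\frac{4n-x^2}{Xy^2}\bigr)$ at $\xi=h/c$ is $2\sqrt n\,I(u/B,h/B)$, and $2\sqrt n/(y^2\sqrt c)=X(4n)^{-3/4}Bu^{-3/2}$.
Poisson summation in $x$ now gives the result.
\end{proof}

\subsection{Detecting squares}

For $q\ge1$, let
\begin{align*}
    \sigma_q(n):=\frac1q\sum_{\substack{k\bmod q\\(k,q)=1}}\ \sum_{x\bmod q}e\Bigl(\frac{k(x^2-n)}q\Bigr).
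\end{align*}
The sum $\sum_{r\mid q}\sigma_r(n)$ counts the square roots of $n$ modulo $q$, so $\sigma_q$ is multiplicative in $q$.
It is invariant when $n$ is multiplied by the square of a unit modulo $q$.
By the evaluation of Gauss sums, its mean square over $n\bmod q$ is at most $2$, and
\begin{align} \label{eqn: sigma twist}
    \sigma_{\ell^i}(un)=\Bigl(\frac u\ell\Bigr)^i\sigma_{\ell^i}(n)\qquad(\ell\nmid 2u).
\end{align}

\begin{lemma} \label{lem: squares}
There is a smooth function $F$ on $(0,\infty)$ such that $F(x)=\frac12+O(x^{1/2})$, each $x^iF^{(i)}(x)$ is bounded and rapidly decreasing at infinity, and
\begin{align*}
    \one_{n\text{ is a square}}=\frac1{\sqrt n}\sum_{q\ge1}\sigma_q(n)F\Bigl(\frac q{\sqrt n}\Bigr)\qquad(n\ge1).
\end{align*}
\end{lemma}

\begin{proof}
The series $\zeta(2s)\sum_q\sigma_q(n)q^{-s}$ is Zagier's $L$-series of discriminant $4n$.
By \cite[Proposition 3]{Zag}, its product $\Xi(s)$ with $(4n/\pi)^{s/2}\Gamma(s/2)$ satisfies $\Xi(s)=\Xi(1-s)$.
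If $n$ is not a square, $\Xi$ is entire.
If $n$ is a square, its only poles are simple poles at $0$ and $1$, and the residue at $1$ is $2\sqrt n$.
Moving the contour to $\re s=-1$ shows that $\frac1{2\pi i}\int_{(2)}(s-\frac12)\Xi(s)\,ds$ equals $\sqrt n$ if $n$ is a square and $0$ otherwise. So we take
\begin{align*}
    F(x):=\frac1{2\pi i}\int_{(2)}\Bigl(s-\frac12\Bigr)\Bigl(\frac4\pi\Bigr)^{s/2}\Gamma\Bigl(\frac s2\Bigr)\zeta(2s)x^{-s}\,ds.
\end{align*}
The only pole of the integrand is at $s=0$, with residue $\frac12$. This gives the stated bounds.
\end{proof}

\section{Poincar\'e series and the error term} \label{sec: error}

Choose $\varrho\in C_c^\infty(0,\infty)$ such that $\varrho\geq0$ and $\sum_{Y=1,2,4,\ldots}\varrho(x/Y^2)$ is at most $1$, with equality for $x\ge1$.
We insert this partition and Lemma \ref{lem: squares}, both at $c/c_m$, into Proposition \ref{prop: Poisson}.
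For $n\asymp P$, we may restrict to the triples $(m,Y,q)$ with
\begin{align} \label{eqn: ranges}
    Y^2\ll\frac{P}{Xmc_m},\qquad q\le P^{2/3}.
\end{align}
Indeed, larger $Y$ contribute nothing by the support of $I$, and larger $q$ are negligible by the decay of $F$.
For such a triple and a real parameter $t\asymp P$, put
\begin{align*}
    \eta_t(u)&:=x^{-1/2}F(q/\sqrt x)\,\varrho(x/Y^2),\qquad\text{where } x=2\sqrt t\,u/c_m,\\
    \cK_t(n)&:=\sum_{h\in\bZ}\ \sum_{c_m\mid c}\sigma_q(c/c_m)\Kl_{m,h}(n;c)\,
    \eta_t\Bigl(\frac c{2\sqrt n}\Bigr)\cJ_h\Bigl(\frac c{2\sqrt n};B_m(t)\Bigr).
\end{align*}
Then
\begin{align} \label{eqn: R decomposed}
    R(n)=X(4n)^{-3/4}\sum_{m,Y,q}\cK_n(n)+O(P^{-10})\qquad(n\asymp P).
\end{align}

\subsection{Poincar\'e series and their norms}

Fix $(m,Y,q)$, and write $B=B_m(t)\asymp H/m$.
The function $\eta_t$ is supported on $u\asymp u_0:=c_mY^2/\sqrt P$, and $u_0\ll B$ by \eqref{eqn: ranges}.
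Let $\varphi\in C_c^\infty(\bR)$ equal $1$ on $[-1,1]$.
For $g\in G$ with $c>0$, put
\begin{align*}
    \Theta_h(g):=\frac1{\sqrt c}\int_\bR\varphi(\tau)e\Bigl(\frac{ah^2/4-h\tau+d\tau^2}{c}\Bigr)d\tau,\qquad
    \Psi_h(g):=\Theta_h(g)\,\widehat W\Bigl(-\frac dB\Bigr)\eta_t(c),
\end{align*}
and put $\Psi_h(g)=0$ if $c\le0$.
Up to a constant of modulus one, $\Theta_h(g)$ is the value at $h/2$ of the image of $\varphi$ under $g$ in the Weil representation.
Right derivatives in $g$ only replace $\varphi$ by other Schwartz functions.
So the Iwasawa decomposition shows that $\Theta_h$ and its right derivatives are
\begin{align} \label{eqn: Theta bound}
    \ll\rho^{-1/2}(1+|h|/\rho)^{-10},\qquad \rho=\rho(g):=\sqrt{c^2+d^2}.
\end{align}
With $\Gamma_\infty=\bfn(\bZ)$, we define
\begin{align*}
    \cP_t(g):=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\bZ)}\ \sum_{h\in\bZ}A^q_h(\gamma)\Psi_h(\gamma g),\qquad
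    A_h^q(\gamma):=A_{m,h}(\gamma)\sigma_q(c/c_m).
\end{align*}
Let $N_1=16Mc_mq$, and let $\Gamma$ consist of the matrices in $\Gamma_0(N_1)$ for which $d$ is a square modulo $N_1$ and $d\equiv1\bmod16M$.
Its index in $\SL_2(\bZ)$ is $O((c_mq)^{1+\varepsilon})$.
The function $A^q_h$ is right $\Gamma$-invariant, so $\cP_t$ is a function on $\Gamma\backslash G$.

For $(n,N_1)=1$, let $T_n$ be the Hecke operator on $\Gamma\backslash G$, normalized so that the Ramanujan conjecture reads $|T_p|\le2$. Let
\begin{align*}
    \Lambda(f):=4\int_0^1f(\bfn(x)\bfa(1/4))\,e(-4x)\,dx.
\end{align*}

\begin{lemma} \label{lem: coefficient}
If $(n,N_1)=1$, then $\cK_t(n)=\sqrt n\,\Lambda(T_n\cP_t)$.
\end{lemma}

\begin{proof}
Put $\nu=4n$. Since $n$ is odd, the action of $T_n$ on Fourier coefficients gives
\begin{align*}
    \sqrt n\,\Lambda(T_n\cP_t)=\nu\int_0^1\cP_t(\bfn(x)\bfa(1/\nu))e(-\nu x)\,dx.
\end{align*}
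We unfold this to a sum over $c>0$ and $d\bmod c$ of integrals over $\bR$.
The bottom row of $\gamma\bfn(x)\bfa(1/\nu)$ is $(u,uz)$, where $u=c/\sqrt\nu$ and $z=\nu(x+d/c)$.
So the term attached to $(\gamma,h)$ is $A_h^q(\gamma)e\bigl(\frac{ah^2/4+\nu d}{c}\bigr)\eta_t(u)$ times
\begin{align*}
    u^{-1/2}\int_\bR\varphi(\tau)e\Bigl(-\frac{h\tau}u\Bigr)\int_\bR\widehat W\Bigl(-\frac{uz}B\Bigr)e(z(\tau^2-1))\,dz\,d\tau.
\end{align*}
The inner integral is $(B/u)W(B(1-\tau^2)/u)$, and $\varphi=1$ on its support.
Hence the displayed expression is $\cJ_h(u;B)$.
\end{proof}

Let $\mathsf N^+,\mathsf A,\mathsf N^-$ be the standard upper nilpotent, diagonal and lower nilpotent elements of $\mathfrak{sl}_2$, acting by right derivatives.
Let $\|\cdot\|$ be the norm of $L^2(\Gamma\backslash G)$ for a fixed Haar measure on $G$; we do not divide by the volume.
For $0<\delta\le1$, put $\|f\|_\delta:=\max\delta^{i}\|\mathsf Df\|$.
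Here $\mathsf D$ runs over the monomials of degree at most $4$ in these three elements, and $i$ is the number of factors $\mathsf N^-$ in $\mathsf D$.

\begin{lemma} \label{lem: norm}
Let $\delta\le 1$ satisfy $\delta\asymp u_0/B$, and let $q_1$ be the product of the primes $\ell\nmid Mf_m$ with $v_\ell(q)$ odd. For $0\le j\le2$,
\begin{align*}
    \|(t\partial_t)^j\cP_t\|_\delta\ll\frac{X^\varepsilon}{Y}\Bigl(1+\frac qY\Bigr)^{-10}\bigl(qu_0(1+B)\bigr)^{1/2}\Bigl(1+\frac B{\sqrt{q_1}}\Bigr).
\end{align*}
All right derivatives of $\cP_t$ are square-integrable.
\end{lemma}

\begin{proof}
On functions of the bottom row, $\mathsf N^+,\mathsf A,\mathsf N^-$ act as $c\partial_d$, $c\partial_c-d\partial_d$ and $d\partial_c$.
So $\mathsf N^+$, $\mathsf A$ and $t\partial_t$ preserve our bounds for $\Psi_h$, while $\mathsf N^-$ costs a factor $B/u_0$.
It is therefore enough to estimate $\|\cP_t\|$.

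For $k\in\SL_2(\bZ/N_1\bZ)$, put $\Upsilon(g,k)=\sum_hA_h^q(k)\Psi_h(g)$.
Write $\bE_k$ for the average over $k$, and $\iota$ for the index of $\Gamma$. Then
\begin{align*}
    \|\cP_t\|^2&=\iota\int_{\SL_2(\bZ)\backslash G}\bE_k\Bigl|\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\bZ)}\Upsilon(\gamma g,\gamma k)\Bigr|^2dg\\
    &=\iota\int_{\Gamma_\infty\backslash G}\ \sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\bZ)}\bE_k\,\Upsilon(g,k)\overline{\Upsilon(\gamma g,\gamma k)}\,dg.
\end{align*}
Let $\ell\mid q_1$, and suppose that $\gamma\notin\Gamma_0(\ell)$.
The $\ell$-component of $k$ enters only through the values of $\sigma_{\ell^{v(q)}}$ at the lower left entries of $k$ and $\gamma k$, divided by $c_m$.
These two entries form a uniformly distributed primitive vector.
Multiplying one of them by a quadratic nonresidue changes the sign, by \eqref{eqn: sigma twist}.
Hence the average over $k$ vanishes, and only $\gamma\in\Gamma_0(q_1)$ contribute.

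Put $\Upsilon_0(g)=(\bE_k|\Upsilon(g,k)|^2)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{align*}
    \|\cP_t\|^2\le\iota\int_{\Gamma_0(q_1)\backslash G}\Bigl(\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q_1)}\Upsilon_0(\gamma g)\Bigr)^2dg.
\end{align*}
The bottom rows of these $\gamma g$ are distinct primitive vectors in a lattice of covolume $q_1$.
Such a lattice has $O(1+z^2/q_1)$ primitive vectors of length at most $z$, so $\sum_\gamma(1+\rho(\gamma g)/B)^{-4}\ll1+B^2/q_1$.
Using Cauchy--Schwarz again and unfolding, we obtain
\begin{align*}
    \|\cP_t\|^2\ll\iota\Bigl(1+\frac{B^2}{q_1}\Bigr)\int_{\Gamma_\infty\backslash G}\Upsilon_0(g)^2\Bigl(1+\frac\rho B\Bigr)^4dg.
\end{align*}
Since $\Psi_h(\bfn(x)g)=e(h^2x/4)\Psi_h(g)$, terms with different $|h|$ are orthogonal in this integral.
The mean square bound for $\sigma_q$ gives $\bE_k|A_h^q(k)|^2\ll c_m^{-1}$, and \eqref{eqn: Theta bound} gives $\sum_h|\Theta_h|^2\ll1+\rho^{-1}$.
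The invariant measure on $\bfn(\bR)\backslash G$ is $dc\,dd$, so the integral is
\begin{align*}
    \ll\frac{\sup|\eta_t|^2}{c_m}\int_{c\asymp u_0}\int_\bR\Bigl(1+\frac1\rho\Bigr)\Bigl(1+\frac{|d|}B\Bigr)^{-2}dd\,dc
    \ll\frac{\sup|\eta_t|^2}{c_m}\,u_0(B+\log X).
\end{align*}
Finally, $\sup|\eta_t|\ll Y^{-1}(1+q/Y)^{-10}$ and $\iota\ll(c_mq)^{1+\varepsilon}$.
\end{proof}

\subsection{Sums over primes}

Let $\pr$ be the orthogonal projection of $L^2(\Gamma\backslash G)$ onto its $\pi_E$-isotypic subspace.

\begin{lemma} \label{lem: GRH}
Let $N_1\le P^2$ and $P^{-2}\le\delta\le1$.
Let $f_t$ be a smooth family of functions on $\Gamma\backslash G$, vanishing unless $t\asymp P$, with $\|(t\partial_t)^jf_t\|_\delta\le1$ for $0\le j\le2$. Then
\begin{align*}
    \sum_{p\nmid N_1}\lambda(p)(\log p)\,\Lambda(T_pf_p)=\int_0^\infty\Lambda(\pr f_t)\,dt+O(P^{1/2+\varepsilon}\delta^{-1/2}).
\end{align*}
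\end{lemma}

\begin{proof}
Apply the one-variable Sobolev inequality in each variable to
\begin{align*}
    (r,z)\longmapsto\int_0^1f\bigl(\bfn(x)\bfa(1/4)\exp(r\mathsf A)\exp(z\mathsf N^-)\bigr)e(-4x)\,dx
\end{align*}
on $[0,1]\times[0,\delta]$.
The points involved lie in a fixed compact subset of $G$, which maps to $\Gamma\backslash G$ with bounded multiplicity. Therefore, uniformly in $\Gamma$,
\begin{align} \label{eqn: Sobolev}
    \Lambda(f)\ll\delta^{-1/2}\max_{\deg\mathsf D\le2}\delta^i\|\mathsf Df\|.
\end{align}

Since $\Lambda$ kills constants, we may assume that $f_t$ is orthogonal to them.
Choose $V_1\in C_c^\infty(0,\infty)$ with $f_t=V_1(t/P)f_t$.
By Mellin inversion, $f_t=\int_\bR t^{i\tau}f^{(\tau)}d\tau$ with $\|f^{(\tau)}\|_\delta\ll(1+|\tau|)^{-2}$.
Consider the operator
\begin{align*}
    \mathsf T_\tau:=\sum_{p\nmid N_1}\lambda(p)(\log p)V_1(p/P)p^{i\tau}T_p-\Bigl(\int_0^\infty V_1(t/P)t^{i\tau}dt\Bigr)\pr.
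\end{align*}
The orthogonal complement of the constants decomposes into cuspidal and unitary Eisenstein representations $\pi'$, and $\mathsf T_\tau$ acts on each by a scalar.
The function $L(s,\pi_E\times\pi')$ has a pole only if $\pi'=\pi_E$.
So GRH and the explicit formula bound this scalar by $P^{1/2+\varepsilon}(1+|\tau|)^\varepsilon(1+|\Omega|)^\varepsilon$, where $\Omega$ is the Casimir eigenvalue.
Here the squares of primes are handled by the Rankin--Selberg bound \cite[Proposition 19.6]{DFI}.
The higher powers and the ramified primes are handled by the exponent $7/64$ toward the Ramanujan conjecture \cite[Appendix 2]{Kim}, since $\frac13+\frac7{64}<\frac12$.

By H\"older's inequality on the spectral side, and writing $\Omega$ also for the Casimir operator,
\begin{align*}
    \|\mathsf T_\tau f\|\ll P^{1/2+\varepsilon}(1+|\tau|)^\varepsilon\|f\|^{1-\varepsilon}(\|f\|+\|\Omega f\|)^\varepsilon.
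\end{align*}
The operator $\mathsf T_\tau$ commutes with right derivatives.
We apply this bound to $\mathsf Df^{(\tau)}$ for $\deg\mathsf D\le2$, use \eqref{eqn: Sobolev}, and integrate over $\tau$.
\end{proof}

\begin{proposition} \label{prop: error}
We have $\fS(P)=\fM+O(X^{3/4+\varepsilon}(1+H))$, where
\begin{align*}
    \fM:=\int_0^\infty V(t/P)\,X(4t)^{-3/4}\sum_{m,Y,q}\Lambda(\pr\cP_t)\,dt.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eqn: ranges}, no prime $p\asymp P$ divides $N_1$ when $X$ is large.
By \eqref{eqn: R decomposed} and Lemmas \ref{lem: coefficient}--\ref{lem: GRH}, the error attached to $(m,Y,q)$ is
\begin{align*}
    \ll\frac{X^{1+\varepsilon}}{P^{1/4}Y}\Bigl(1+\frac qY\Bigr)^{-10}\bigl(qB(1+B)\bigr)^{1/2}\Bigl(1+\frac B{\sqrt{q_1}}\Bigr).
\end{align*}
Writing $q=q_0q_1l^2$ with $q_0\mid Mf_m$, we see that $\sum_{q\le z}(q/q_1)^{1/2}\ll z(zf_m)^\varepsilon$.
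So the sum over $q$ is
\begin{align*}
    \ll X^{1+\varepsilon}P^{-1/4}\bigl(B(1+B)\bigr)^{1/2}(Y^{1/2}+B).
\end{align*}
Now $(B(1+B))^{1/2}\ll(1+H)m^{-1/2}$.
Also $Y^{1/2}+B\ll(P/X)^{1/4}(mc_m)^{-1/4}$, by \eqref{eqn: ranges} and $P\le X^3$.
There are $O(\log X)$ values of $Y$, and $\sum_{m\ll P}m^{-3/4}c_m^{-1/4}\ll\log X$. This gives the result.
\end{proof}

\section{Local densities and the main term} \label{sec: main}

\subsection{The projection to \texorpdfstring{$\pi_E$}{the form of E}}

Let $e_\ell$ be the character of $\bQ_\ell$ that is trivial on $\bZ_\ell$ and equals $e(-x)$ on $\bZ[1/\ell]$.
We use Whittaker models with respect to $e$ and the $e_\ell$.
At each place, a Whittaker function $\cW$ of $\pi_E$ for which $\cW(\bfa(\cdot))$ has compact support satisfies
\begin{align*}
    \cW(\bfa(z)\bfw)=\int\cW(\bfa(x))\,j(xz)\,\frac{dx}{|x|},
\end{align*}
where $j$ is the Bessel function of the local representation (cf. \cite{Cog}, \cite{CPS}).
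At the real place, $j_\infty(z)=-2\pi\sqrt z\,J_1(4\pi\sqrt z)$ for $z>0$, and $j_\infty(z)=0$ for $z<0$. At a prime,
\begin{align} \label{eqn: Bessel}
    j_\ell(z)=|z|_\ell^{1/2}\sum_{i\in\bZ}\alpha_\ell^{2i-v(z)}\int_{v(x)=i}e_\ell\Bigl(x+\frac zx\Bigr)\frac{dx}{|x|_\ell},
\end{align}
and only finitely many terms are nonzero.
Here $\alpha_\ell^{\pm1}$ are the Satake parameters if $\ell\nmid N$, and $\alpha_\ell=\lambda(\ell)=\pm\ell^{-1/2}$ if $\ell\mid N$.
For a unit $u$, it follows that $j_\ell(u\ell^{-2i})$ is the Kloosterman sum $S(u,1;\ell^i)$ when $i\ge1$, and that
\begin{align} \label{eqn: Bessel small}
    j_\ell(u\ell^{2i})=\ell^{-i}\bigl(\lambda(\ell^{2i})-\lambda(\ell^{2i+2})/\ell\bigr)\qquad(i\ge0,\ \ell\nmid N).
\end{align}

Let $\cW_\ell$ be the Whittaker function with $\cW_\ell(\bfa(x))=\one_{\bZ_\ell^\times}(x)$.
It is a combination of translates of the new vector and has level $\ell^2$.
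By the Chinese remainder theorem, $A_{m,h}=\prod_\ell A_\ell$ for bounded functions $A_\ell$ on $\SL_2(\bZ_\ell)$, with $A_\ell=1$ for $\ell\nmid Mf_m$.
Put $\gamma^*=\left(\begin{smallmatrix}-a&b\\c&-d\end{smallmatrix}\right)$. For $h\ne0$ and $c\in\bZ_\ell$, define
\begin{align*}
    \fd_\ell(c):=\int A_\ell(\gamma)\,\cW_\ell\bigl(\bfa(h^2/4)\gamma^*\bfa(1/4)\bigr)\,da.
\end{align*}
The integral is over the $a\in\bZ_\ell$ for which $(a,c)$ is the first column of some $\gamma\in\SL_2(\bZ_\ell)$, and the integrand does not depend on the choice of $\gamma$.
For $c\ne0$, we have the following identity modulo scalars:
\begin{align} \label{eqn: Bruhat}
    \bfa(4\mu/c^2)\,\bfw\,\bfn(-4d/c)=\bfn(\mu a/c)\,\bfa(\mu)\gamma^*\bfa(1/4).
\end{align}
Taking $\mu=h^2/4$ gives
\begin{align} \label{eqn: d Bessel}
    \fd_\ell(c)=\int_{\bZ_\ell^\times}s_\ell(n;c)\,j_\ell\Bigl(\frac{nh^2}{c^2}\Bigr)dn,\qquad
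    s_\ell(n;c):=\int A_\ell(\gamma)e_\ell\Bigl(-\frac{ah^2/4+4nd}c\Bigr)da.
\end{align}
For integers $n$ and $c$, we have $\prod_\ell s_\ell(n;c)=c^{-1}\Kl_{m,h}(n;c)$.

Write $L(s,\Ad)=L(s,\Ad\pi_E)$ and $\nu_\ell:=(1+\ell^{-1})L_\ell(1,\Ad)$, and put
\begin{align*}
    \fm_q(m,h):=\frac{\zeta(2)}{L(1,\Ad)}\prod_\ell\nu_\ell\int_{\bZ_\ell}\sigma_{\ell^{v(q)}}(x)\,\fd_\ell(c_mx)\,dx.
\end{align*}

\begin{lemma} \label{lem: local bounds}
The product converges absolutely, and $\sum_qq^{1/2}|\fm_q(m,h)|\ll|h|^{-1+\varepsilon}f_m^{1/2+\varepsilon}$. Moreover,
\begin{align} \label{eqn: sum over q}
    \sum_q\fm_q(m,h)=\frac{\zeta(2)}{L(1,\Ad)}\prod_\ell\nu_\ell\int_{\bZ_\ell}\fd_\ell(c_mk^2)\,dk.
\end{align}
\end{lemma}

\begin{proof}
Put $\mu_i=\int\sigma_{\ell^i}(x)\fd_\ell(c_mx)\,dx$. It vanishes if $\fd_\ell(c_mx)$ has period $\ell^{i-1}$.

First let $\ell\nmid Mf_mh$. Then $s_\ell$ is a normalized Kloosterman sum. By \eqref{eqn: d Bessel}, $\fd_\ell(c)$ equals
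\begin{align*}
    (1-\ell^{-1})(1-\lambda(\ell^2)/\ell),\qquad 1-\ell^{-1}-\ell^{-2},\qquad 1-\ell^{-1}
\end{align*}
according as $v(c)=0$, $v(c)=1$ or $v(c)\ge2$.
Hence $\nu_\ell\mu_0=1+O(\ell^{-2})$ and $\mu_2\ll\ell^{-3}$, and all other $\mu_i$ vanish.

Next let $\ell\mid f_mh$ and $\ell\notin\cS$. We claim that
\begin{align} \label{eqn: d bound}
    \fd_\ell\ll(1+v(h))|h|_\ell.
\end{align}
If $\ell\nmid h$, this follows from the square-root bounds for $s_\ell$ and $j_\ell$.
If $\ell\mid h$, then $s_\ell=0$ for $v(c)\ge2$, and \eqref{eqn: Bessel small} applies for $v(c)\le1$.
This proves the claim.
The function $\fd_\ell$ has period $\ell^2$.
If $\ell\mid f_m$, then $\ell\mid c_m$, so only $\mu_0$ and $\mu_1$ occur, and $\sum_i\ell^{i/2}|\mu_i|\ll\ell^{1/2}\sup|\fd_\ell|$.
If $\ell\nmid f_m$, then $\fd_\ell(c)$ depends only on $v(c)$, so $\mu_1=0$.
Since $\int|\sigma_{\ell^2}|\le2/\ell$, we then get $\sum_i\ell^{i/2}|\mu_i|\ll\sup|\fd_\ell|$.

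Finally, for $\ell\in\cS$, the period of $\fd_\ell$ is bounded in terms of $M$, and \eqref{eqn: d bound} holds because $\pi_E$ is tempered.
Multiplying the local estimates gives the first two assertions.
For large $i$, the sum $\sigma_1+\sigma_\ell+\dots+\sigma_{\ell^i}$ counts square roots modulo a period of $\fd_\ell$. This gives \eqref{eqn: sum over q}.
\end{proof}

We isolate $\pi_E$ as a limit of Hecke averages and evaluate the limit by Voronoi summation, in the manner of \cite{GM}.

\begin{proposition} \label{prop: projection}
We have
\begin{align*}
    \Lambda(\pr\cP_t)=\frac4{c_m}\sum_{h\ne0}\fm_q(m,h)\int_0^\infty\eta_t(u)\,\cJ_h(u;B)\,j_\infty\Bigl(\frac{h^2}{4u^2}\Bigr)u\,du.
\end{align*}
\end{proposition}

\begin{proof}
All the data defining $\cP_t$ are fixed in this proof, and implied constants may depend on them.
Let $\cT$ be a finite set of primes containing those that divide $N_1$.
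Let $V_1\in C_c^\infty(0,\infty)$ have integral $1$. We compute in two ways the limit, as $z\to\infty$, of
\begin{align} \label{eqn: Hecke average}
    \frac1z\sum_{(n,\cT)=1}\frac{\lambda(n)}{\sqrt n}V_1(n/z)\,\cK_t(n)
    =\Lambda\Bigl(\frac1z\sum_{(n,\cT)=1}\lambda(n)V_1(n/z)\,T_n\cP_t\Bigr).
\end{align}
The residue of $\sum_{(n,\cT)=1}\lambda(n)^2n^{-s}$ at $s=1$ is $\mathfrak r_\cT:=\zeta(2)^{-1}L(1,\Ad)\prod_{\ell\in\cT}\nu_\ell^{-1}$.
By Rankin--Selberg theory, the averaged Hecke operator acts on each nontrivial $\pi'$ as $\mathfrak r_\cT\one_{\pi'=\pi_E}+O(z^{-1/4}(1+|\Omega|)^{O(1)})$.
By \eqref{eqn: Sobolev}, the limit is therefore $\mathfrak r_\cT\Lambda(\pr\cP_t)$.

Let $\cW_\cT$ be the product of the $\cW_\ell$ for $\ell\in\cT$ and of the normalized spherical vectors for $\ell\notin\cT$.
The invariance of automorphic forms under $\bfw$, together with \eqref{eqn: Bruhat}, gives the Voronoi formula
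\begin{align*}
    \sum_{(n,\cT)=1}\frac{\lambda(n)}{\sqrt n}e\Bigl(\frac{4nd}c\Bigr)V_2(n)
    =\sum_{\mu\in\bQ_{>0}}e\Bigl(-\frac{\mu a}c\Bigr)\cW_\cT\bigl(\bfa(\mu)\gamma^*\bfa(1/4)\bigr)\int_0^\infty V_2(x)j_\infty\Bigl(\frac{4\mu x}{c^2}\Bigr)\frac{dx}x
\end{align*}
for $V_2\in C_c^\infty(0,\infty)$.
We insert it into the left-hand side of \eqref{eqn: Hecke average}, where $c\asymp\sqrt z$.
The integrals decrease rapidly in $\mu$ and $h$, uniformly in $z$.

There is a fixed integer $N_2$, divisible by $4$, with two properties.
Only $\mu\in N_2^{-1}\bZ$ occur, and the bounded function $A_{m,h}(\gamma)\cW_\cT(\bfa(\mu)\gamma^*\bfa(1/4))$ depends only on $(a,c)\bmod N_2$.
We have to sum this function against $e(\theta a/c)$ over $a$ prime to $c$, where $\theta=h^2/4-\mu$.
Extend the sum to $a\bmod N_2c$, and detect $(a,c)=1$ by M\"obius inversion over $l\mid(a,c)$.
The term $l$ is $O(c/l)$, and it vanishes unless $c/l$ divides $N_2\theta$.
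So for $\theta\ne0$ the sum over $a$ is $O(\theta^2)$, and these terms contribute $O(z^{-1/2})$ to \eqref{eqn: Hecke average}.

For $\theta=0$, which forces $h\neq0$, the sum over $a$ is $c\prod_\ell\fd_\ell(c)$, with the spherical vector in place of $\cW_\ell$ for $\ell\notin\cT$.
Multiplied by $\sigma_q(c/c_m)$, this product has a mean value over the multiples $c$ of $c_m$, equal to the product of its local integrals.
As $z\to\infty$, we may replace the sum over $c$ by $c_m^{-1}\int dc$ times this mean value.
The substitution $c=2\sqrt x\,u$ gives $c\,dc=4xu\,du$.
Dividing by $\mathfrak r_\cT$, we obtain the stated formula, except for the Euler factors outside $\cT$.
We let $\cT$ increase to the set of all primes, using dominated convergence in $h$.
\end{proof}

\subsection{Summation over the levels}

For $i\in\bZ$, define the local density
\begin{align} \label{eqn: b def}
    b_\ell(i):=\sum_{k\ge0}\int_{\bZ_\ell^\times}\int_{\bZ_\ell}\omega_\ell\Bigl(\frac{4n-x^2}{\ell^{2k}}\Bigr)e_\ell(\xi_kx)\,j_\ell(n\xi_k^2)\,dx\,dn,
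    \qquad v(\xi_k)=i-2k.
\end{align}
For fixed $i$, the $k$th term is $O(\ell^{-k})$.
It does not depend on the unit part of $\xi_k$, as one sees from the substitution $(x,n)\mapsto(ux,u^2n)$.
Also, $b_\ell(i)=0$ for $i<-v(M)$. For nonzero $\beta\in M^{-1}\bZ$ and $x\in\bR$, put
\begin{align*}
    \cB(\beta):=\frac1{L(1,\Ad)}\prod_\ell L_\ell(1,\Ad)\,b_\ell(v(\beta)),\qquad
    \cB_\infty(x):=\int_0^\infty I(z,x)\,j_\infty\Bigl(\frac{x^2}{4z^2}\Bigr)\frac{dz}z.
\end{align*}

\begin{proposition} \label{prop: main}
We have
\begin{align*}
    \fM=\int_0^\infty V(t/P)\sum_{\beta\ne0}\cB(\beta)\,\cB_\infty\Bigl(\frac{\beta X}{2\sqrt t}\Bigr)\frac{dt}{\sqrt t}+O(X^{3/4+\varepsilon}H).
\end{align*}
\end{proposition}

\begin{proof}
Put $x=2\sqrt t\,u/c_m$. On the support of $\cJ_h$, Lemma \ref{lem: squares} gives
\begin{align*}
    \sum_Y\eta_t(u)=x^{-1/2}\Bigl(\frac12+O(q^{1/2}x^{-1/4})\Bigr).
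\end{align*}
This holds for all $m$ and $q$ if omitted terms are read as zero, because $q^{1/2}x^{-1/4}\gg1$ when $x<1$ or $q>P^{2/3}$.
We insert it into Proposition \ref{prop: projection}.
By Lemma \ref{lem: local bounds}, \eqref{eqn: I bound} and $j_\infty(z)\ll z^{1/4}$, the $O$-term contributes
\begin{align*}
    \ll XP^{-1/8}\sum_{m\ge1}\sum_{h\ne0}c_m^{1/4+\varepsilon}|h|^{-1/2+\varepsilon}\Bigl(\frac Hm\Bigr)^{1/4}\Bigl(1+\frac{m|h|}H\Bigr)^{-10}
    \ll X^{1+\varepsilon}P^{-1/8}H^{5/4}
\end{align*}
to $\fM$. This is $X^{3/4+\varepsilon}H$. The term $\frac12$ contributes
\begin{align*}
    \int_0^\infty V(t/P)\sum_{m\ge1}\sum_{h\ne0}\frac M{m\sqrt{c_m}}\Bigl(\sum_q\fm_q(m,h)\Bigr)\cB_\infty\Bigl(\frac{hmX}{2M\sqrt t}\Bigr)\frac{dt}{\sqrt t}.
\end{align*}
It remains to show that
\begin{align} \label{eqn: regroup}
    \sum_{mh=M\beta}\frac M{m\sqrt{c_m}}\sum_q\fm_q(m,h)=\cB(\beta).
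\end{align}
By \eqref{eqn: Phi}, for every integer $y\ge1$,
\begin{align*}
    y\,\Phi(\beta/y^2,y,n)=\sum_{\substack{mh=M\beta\\ m\mid My^2}}\sqrt{\frac Mm}\ \prod_\ell s_\ell\Bigl(n;\frac{My^2}m\Bigr).
\end{align*}
Both sides are periodic in $n$, so the identity extends to $n\in\prod_\ell\bZ_\ell$.
The mean value $\Phi$ is a product of local integrals over $x$, as in \eqref{eqn: b def}.
We integrate both sides over $n\in\prod_\ell\bZ_\ell^\times$ against $\prod_\ell\nu_\ell\,j_\ell(n\beta^2/y^4)\,dn$, and then take the mean value over $y$.
For $\ell\nmid M^2\beta$, the local factors are $1+O(\ell^{-2})$ if $\ell\nmid y$ and $1+O(\ell^{-1})$ otherwise.
So the mean values are products of local integrals.

The left-hand side gives $\prod_\ell\nu_\ell(1-\ell^{-1})b_\ell(v(\beta))$.
On the right, $m\mid My^2$ means that $y=k\sqrt{c_mm/M}$ for an integer $k$, and then $My^2/m=c_mk^2$.
These $y$ have density $\sqrt{M/(c_mm)}$.
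Now \eqref{eqn: regroup} follows from \eqref{eqn: d Bessel} and \eqref{eqn: sum over q}.
\end{proof}

\subsection{Local computations}

Fix $\ell$ and put
\begin{align*}
    Z_\ell(s):=\sum_ib_\ell(i)\ell^{-is},\qquad U:=\ell^{-1-s},\qquad Q(U):=(1-\alpha_\ell^2U)(1-\alpha_\ell^{-2}U).
\end{align*}
For $D$ in the support of $\omega_\ell$, let $g_D(z)=z^2+D/4$ if this lies in $\bZ_\ell[z]$, and let $g_D(z)=z^2+z+(1+D)/4$ otherwise.
Let $r=r(D)$ be the number of roots of $g_D$ modulo $\ell$.

\begin{lemma} \label{lem: local zeta}
The series $Z_\ell(s)$ has a meromorphic continuation. For $|U|>\ell^{-1}$, it equals
\begin{align*}
    Z_\ell(s)=\frac1{|2|_\ell}\cdot\frac{\ell U-1}{\ell U(1-U)}\int\omega_\ell(D)\,\cH_D(U)\,dD,
\end{align*}
where
\begin{align*}
    \cH_D(U):=\frac{(1-U^2)(1-\frac r\ell)+(1-\frac1\ell)U^2}{Q(U)}-\Bigl(1-\frac r\ell\Bigr)
    +\int_{\bZ_\ell}\Bigl(\frac1{\ell-1}+\one_{\ell\nmid g_D(z-1)}\Bigr)U^{-v(g_D(z))}dz.
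\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eqn: Bessel}, for a unit $n$ we have
\begin{align*}
    j_\ell(n\xi^2)=|\xi|_\ell\int\alpha_\ell^{2v(a)}e_\ell(\xi(a+n/a))\frac{da}{|a|_\ell}.
\end{align*}
We insert this into \eqref{eqn: b def} and average over the unit part of $\xi_k$.
The average $\overline e(y)$ of $e_\ell(uy)$ over units $u$ is $1$, $-1/(\ell-1)$ or $0$ according as $v(y)\ge0$, $v(y)=-1$ or $v(y)\le-2$. Hence
\begin{align*}
    \sum_iU^i\,\overline e(\ell^iy)=U^{-v(y)}\frac{\ell U-1}{(\ell-1)U(1-U)},
\end{align*}
which we use with $y=\ell^{-2k}(x+a+n/a)$.

In the $k$th term of \eqref{eqn: b def}, we substitute
\begin{align*}
    x=\ell^kg_D'(z)-2,\qquad n=\ell^{2k}g_D(z-\ell^{-k}).
\end{align*}
Then $4n-x^2=\ell^{2k}D$, $1+x+n=\ell^{2k}g_D(z)$, and $dx\,dn=|2|_\ell^{-1}\ell^{-3k}dz\,dD$.
The variable $z$ runs over
\begin{align*}
    \mathcal R_0=\{z\in\bZ_\ell:\ell\nmid g_D(z-1)\},\qquad
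    \mathcal R_k=\{z\in\bQ_\ell:\ell^kz-1\in\bZ_\ell^\times\}\quad(k\ge1).
\end{align*}
These sets have measure $1-r/\ell$ and $\ell^k(1-1/\ell)$, respectively.

If $v(a)=\pm i$ with $i\ge1$, then $v(x+a+n/a)=-i$. These $a$ contribute
\begin{align*}
    \sum_{i\ge1}(\alpha_\ell^{2i}+\alpha_\ell^{-2i})U^i\sum_{k\ge0}\frac{U^{2k}\operatorname{vol}(\mathcal R_k)}{\ell^k}
    =\Bigl(\frac{1-U^2}{Q(U)}-1\Bigr)\Bigl(1-\frac r\ell+\frac{(1-\frac1\ell)U^2}{1-U^2}\Bigr)
\end{align*}
to $\cH_D$, as a power series in $U$.
If $a$ is a unit, the substitution $(x,n)\mapsto(ax,a^2n)$ reduces us to $a=1$.
So the units contribute $\sum_k\ell^{-k}\int_{\mathcal R_k}U^{-v(g_D(z))}dz$.
The part of this with $z\in\bZ_\ell$ is the integral in the statement.
The part with $v(z)=-i$ for $i\geq1$ is $(1-\frac1\ell)U^{2i}$.

After integration over $D$, the computation for the units converges absolutely when $\ell^{-1}<|U|<1$.
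Their contribution to $Z_\ell$ is a Laurent series with finitely many negative powers, so it converges for $0<|U|<1$.
Adding the two contributions proves the lemma.
\end{proof}

\begin{proposition} \label{prop: Dirichlet}
The series $\mathcal Z(s):=\sum_{\beta>0}\cB(\beta)\beta^{-s}$ continues to $\re s\ge-\frac54$ with polynomial growth in vertical strips.
It is holomorphic there except for a simple pole at $s=-1$, with residue $-w\overline\omega/\pi^2$.
\end{proposition}

\begin{proof}
The series converges absolutely for large $\re s$, by \eqref{eqn: regroup} and Lemma \ref{lem: local bounds}. There we have
\begin{align*}
    \mathcal Z(s)=\frac{L(1+s,\Ad)\,\zeta(2+s)}{L(1,\Ad)}\prod_\ell C_\ell(s),\qquad
    C_\ell(s):=\frac{L_\ell(1,\Ad)}{L_\ell(1+s,\Ad)}\Bigl(1-\frac U\ell\Bigr)Z_\ell(s).
\end{align*}
For every $D$, Lemma \ref{lem: local zeta} gives
\begin{align} \label{eqn: H at 1}
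    Q(U)\cH_D(U)\Big|_{U=1}=1-\frac1\ell+\frac{Q(1)}{\ell-1}=\frac{Q(1/\ell)}{1-1/\ell}.
\end{align}

Suppose that $\ell\nmid N$. Then $L_\ell(1+s,\Ad)^{-1}=(1-U)Q(U)$.
So $C_\ell$ is entire, and $C_\ell(-1)=|2|_\ell^{-1}\overline\omega_\ell$ by \eqref{eqn: H at 1}.
If $\ell\notin\cS$, then $(z,D)\mapsto(g_D(z),g_D(z-1))$ preserves the measure on $\bZ_\ell^2$. This gives
\begin{align*}
    \frac{Z_\ell(s)}{L_\ell(1+s,\Ad)}=\frac{(\ell-1)(\ell-\alpha_\ell^2-\alpha_\ell^{-2}+U)+Q(U)}{\ell^2}.
\end{align*}
Hence $C_\ell(s)=1+O((1+|U|^2)\ell^{-2})$ for $|U|\le\ell$, and $\prod_\ell C_\ell(s)$ converges absolutely for $\re s>-\frac32$.

Suppose that $\ell\mid N$. Then $L_\ell(1+s,\Ad)^{-1}=1-U/\ell$, $Q(U)=(1-U/\ell)(1-\ell U)$ and $r=1+\epsilon_\ell$.
By \eqref{eqn: H at 1}, we have $\cH_D(1)=0$, so $C_\ell$ is again entire.
At $U=1$, the first term of $\cH_D$ has derivative $(\ell+1-2r)/(\ell-1)^2$.
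To differentiate the integral, note that $v(g_D(z))$ integrates to $1/(\ell-1)$ over the residue disc of each root.
In the split case, the difference of the two roots, taken in random order, is equidistributed in $(\bZ/\ell\bZ)^\times$ as $D$ varies.
So the weight $\frac1{\ell-1}+\one_{\ell\nmid g_D(z-1)}$ has average $1$ on these discs.
The average of $\cH_D'(1)$ is therefore
\begin{align*}
    \frac{\ell+1-2r}{(\ell-1)^2}-\frac r{\ell-1}=-\epsilon_\ell\frac{\ell+1}{(\ell-1)^2},
\end{align*}
and it follows that $C_\ell(-1)=|2|_\ell^{-1}\overline\omega_\ell\,\epsilon_\ell/\ell$.

Altogether, $\prod_\ell C_\ell(-1)=-2w\overline\omega/N$.
By \cite{GJ}, the function
\begin{align*}
    N^s\pi^{-s/2}(2\pi)^{-s}\,\Gamma\Bigl(\frac{s+1}2\Bigr)\Gamma(s+1)L(s,\Ad)
\end{align*}
is entire and invariant under $s\mapsto1-s$.
So $L(0,\Ad)/L(1,\Ad)=N/(2\pi^2)$, and the residue is as claimed.
\end{proof}

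\subsection{Proof of Theorem \ref{thm: primes}} \label{subsec: proof primes}

The function $\cB_\infty$ is even, and $\cB_\infty(x)\ll|x|^{1/2}(1+|x|)^{-10}$ by \eqref{eqn: I bound}.
The exponent $10$ may be replaced by any other.
For $\re s>-\frac12$, the substitution $x=zy$ gives
\begin{align*}
    \widetilde{\cB}_\infty(s)
    &=\widetilde W(-s)\int_0^\infty j_\infty(y^2/4)\,y^{s-1}\int_{-1}^1(1-\tau^2)^se(-y\tau)\,d\tau\,dy\\
    &=-\pi^{1-s}\Gamma(s+1)\widetilde W(-s)\int_0^\infty J_1(2\pi y)J_{s+1/2}(2\pi y)\frac{dy}{\sqrt y}\\
    &=-\frac{\sqrt\pi}2\Bigl(\frac2\pi\Bigr)^s\frac{\Gamma(1+\frac s2)^2}{\Gamma(\frac{s+3}2)\Gamma(1-\frac s2)}\,\widetilde W(-s),
\end{align*}
by Poisson's integral and the Weber--Schafheitlin formula \cite[\S3.3, \S13.41]{Wat}.
This is holomorphic for $\re s>-2$ and rapidly decreasing in vertical strips, and $\widetilde{\cB}_\infty(-1)=-\frac{\pi^2}2\widetilde W(1)$.

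By Mellin inversion, the main term in Proposition \ref{prop: main} is
\begin{align*}
    2\int_0^\infty V(t/P)\,\frac1{2\pi i}\int_{(3)}\mathcal Z(s)\widetilde{\cB}_\infty(s)\Bigl(\frac{2\sqrt t}X\Bigr)^sds\,\frac{dt}{\sqrt t}.
\end{align*}
If $H<1$, we move the contour to $\re s=-\frac34$ and obtain $O(XH^{1/4})$.
If $H\ge1$, we move it to $\re s=-\frac54$.
The new integral is $O(XH^{-1/4})$, and by Proposition \ref{prop: Dirichlet} the pole contributes
\begin{align*}
    2\cdot\Bigl(-\frac{w\overline\omega}{\pi^2}\Bigr)\cdot\Bigl(-\frac{\pi^2}2\widetilde W(1)\Bigr)\cdot\frac X2\,\widetilde V(0)
    =\frac w2\,\overline\omega\,\widetilde W(1)\widetilde V(0)X.
\end{align*}
Together with Propositions \ref{prop: error} and \ref{prop: main}, this proves the theorem. \qed

\section{Average rank} \label{sec: AR}

\subsection{Proof of Theorem \ref{mainthm: density}}

Let $\widehat\phi$ be supported in $[-\sigma,\sigma]$ with $\sigma<\frac54$.
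We split the sum over $p$ in $\Sigma(D;\phi)$ by a smooth dyadic partition of unity, and absorb $\widehat\phi$ into $V$.
Only $P\ll X^{2\sigma}$ occur, so $H\ll X^{\sigma-1}$.
The error terms of Theorem \ref{thm: primes} then add up to $O(X)$, and
\begin{align*}
    \sum_D\omega(D)W\Bigl(\frac DX\Bigr)\Sigma(D;\phi)
    &=\frac{w\,\overline\omega\,\widetilde W(1)X}{2\log X}\int_{X^2}^\infty\widehat\phi\Bigl(\frac{\log t}{2\log X}\Bigr)\frac{dt}t+O\Bigl(\frac X{\log X}\Bigr)\\
    &=w\,\overline\omega\,\widetilde W(1)X\int_1^\infty\widehat\phi(u)\,du+o(X).
\end{align*}
Also, $\sum_D\omega(D)W(D/X)=\overline\omega\,\widetilde W(1)X+o(X)$.

Fix the signs $\epsilon_\ell$, and let $\cS$ consist of the primes up to $z$, where $z\geq2N$.
For $\ell\in\cS$ with $\ell\nmid N$, let $\omega_\ell$ express that $-D$ is fundamental at $\ell$.
This means that $\ell^2\nmid D$ if $\ell$ is odd, and that $D\equiv3\bmod4$ or $D\equiv4,8\bmod16$ if $\ell=2$.
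Only $O(X/z)$ of the $D\le X$ with $\omega(D)=1$ are not fundamental.
By Lemma \ref{lem: explicit}, $\Sigma(D;\phi)$ and $Z(D;\phi)$ are bounded for $D\ge X^{1/2}$.
The smaller $D$ are negligible, since $Z(D;\phi)\ll\log X$.

We first let $X\to\infty$, and then let $z\to\infty$ and $W$ increase to $\one_{(0,1)}$.
It follows that $\Sigma(D;\phi)$ has limiting average $w\int_1^\infty\widehat\phi$ over the fundamental discriminants with the given signs and $X^{1/2}\le D\le X$.
We sum over all choices of signs with $w=\pm1$, and apply the formula of Lemma \ref{lem: explicit}. \qed

\subsection{Proof of Theorem \ref{mainthm: rank}}

Let $k$ be a real, even, smooth function supported in $(-\frac58,\frac58)$ with integral $1$, and put $\phi=\widehat k^{\,2}$.
Then $\phi\ge0$ and $\phi(0)=1$.
Under GRH, we therefore have $r_{\mathrm{an}}(E/H_D)/h_D\le Z(D;\phi)$.
Let $k$ tend in $L^2$ to the constant $\frac45$ on that interval.
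Then $\widehat\phi(u)$ tends uniformly to $\frac45\max(0,1-\frac45|u|)$, and the limit in Theorem \ref{mainthm: density} tends to
\begin{align*}
    \frac45+\frac12\mp\frac1{50}.
\end{align*}
This gives the bounds $\frac{32}{25}$ and $\frac{33}{25}$.

In $\cF^+$, the orders of vanishing are even.
So the average proportion of $\psi$ with $L(\frac12,E,\psi)=0$ is at most $\frac12\cdot\frac{32}{25}+o(1)=\frac{16}{25}+o(1)$.
In $\cF^-$, they are odd.
So the average proportion with order at least $3$ is at most $\frac12(\frac{33}{25}-1)+o(1)=\frac4{25}+o(1)$.

Finally, suppose that the root number is $-1$ and $L'(\frac12,E,\psi)\ne0$.
By the Gross--Zagier formula \cite{GZ}, in the form proved for Shimura curves in \cite{YZZ}, the $\psi$-component of $E(H_D)\otimes\bC$ is nonzero.
Hence $\operatorname{rank}E(H_D)$ is at least the number of such $\psi$, which proves the last assertion. \qed

\end{document}
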